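\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\Sz}{\mathcal S_0}
\newcommand{\z}{\mathbf z}

\begin{document}

\title{Minkowski measurability of self-affine carpets and sponges,\\
and natural boundaries of their zeta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
{\it We determine the asymptotic behaviour of the volume of the $r$-neighbourhood of a
Gatzouras--Lalley sponge in $\R^d$. From it we decide which Gatzouras--Lalley carpets, and
which Bedford--McMullen sponges of any dimension, are Minkowski measurable. The answer is the
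lattice/non-lattice dichotomy that Lapidus conjectured for self-similar sets, applied to each
coordinate direction separately. In particular, no Bedford--McMullen sponge of non-integer box
dimension is Minkowski measurable. We also find all Bedford--McMullen carpets whose tube zeta
function has the critical line as a natural boundary.}

\medskip
\noindent{\bf Mathematics Subject Classifications: 28A80, 28A75, 11M41, 60K05.}\\
{\bf Key words: Minkowski content, self-affine sets, fractal zeta functions, natural boundary,
renewal theory.}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $F\subset\R^d$ be a compact set of box dimension $D$, and let $V_F(r)$ be the volume of its
closed $r$-neighbourhood. One calls $F$ \emph{Minkowski measurable} if $r^{D-d}V_F(r)$ has a
positive finite limit as $r\to0$. The limit is the \emph{Minkowski content} of $F$.
Oscillations of $V_F$ are recorded by the singularities of the tube zeta function
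\[
\zeta_F(s)=\int_0^1V_F(r)\,r^{s-d-1}\,dr\qquad(\Re s>D)
\]
on the critical line $\Re s=D$ (see \cite{LvF}, \cite{LRZ1}).

Much is known when $F$ is self-similar and satisfies the open set condition. Lapidus \cite{La}
conjectured that a nontrivial set of this kind is Minkowski measurable exactly when it is
non-lattice, that is, when the logarithms of its contraction ratios generate a dense subgroup of
$\R$. Non-lattice sets are indeed measurable (\cite{La}, \cite{Fa}, \cite{Ga}). The converse was
proved on the line by Kombrink and Winter \cite{KW}, and in higher dimension for special classes
(see for example \cite{KPW}, \cite{FL}).

These arguments use the fact that a similarity maps neighbourhoods to neighbourhoods, and this
fails for affine maps. The basic self-affine models are the carpets of Bedford \cite{Be} and
McMullen \cite{Mc}, those of Gatzouras and Lalley \cite{LG}, and the corresponding sponges in
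higher dimension (\cite{KP}, \cite{DS}). Their dimensions have been studied in depth (see
\cite{Fr}, \cite{Ko}), and \v Zubrini\'c \cite{Zu} found the order of magnitude of $V_F$ for a
class of McMullen sets. To my knowledge, apart from degenerate cases such as the product of a
Cantor set and an interval, Minkowski measurability has not been decided even for
Bedford--McMullen carpets.

This article decides it for all Gatzouras--Lalley carpets and all Bedford--McMullen sponges
(Theorem \ref{dichotomy}, Corollaries \ref{carpets} and \ref{BM}). Here is the simplest case.
Let $F$ be the carpet obtained by keeping $N$ cells, lying in exactly $M$ columns, of a grid
with $m$ columns and $n>m$ rows. Then
\[
F\text{ is Minkowski measurable}\iff M\in\{1,m\}\ \text{ and }\ N\in\{M,nM\}.
\]
If instead $1<M<m$, $M<N<nM$ and $\log m/\log n\notin\Q$, then $\zeta_F$ cannot be continued
meromorphically across any point of the critical line (Theorem \ref{boundary}).

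The method starts from a separation of variables. The squared distance to a product set is a sum
of squared one-dimensional distances. Under the Mellin transform such a sum is separated by the
classical beta integral
\begin{equation}\label{beta}
\int_0^r(r^2-x^2)^{b/2}\,d(x^a)
=\frac{\Gamma(1+\frac a2)\,\Gamma(1+\frac b2)}{\Gamma(1+\frac{a+b}2)}\;r^{a+b}.
\end{equation}
It is a familiar fact that small pieces of a carpet resemble product sets (see \cite{BK}).
Lemma \ref{decouple} makes this precise at the level of volumes. It expresses $V_F$ through $d$
one-dimensional functions, each governed by a renewal equation.

The main work is to prove that the resulting oscillation is really present. There are two
obstacles. The gaps in the fibres of $F$ have random lengths, and averaging over them might
remove the oscillation in a given direction. Moreover, oscillations in different directions
might cancel. Lemmas \ref{gaps} and \ref{cancel} (see \S4.1) exclude these two possibilities.

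\section{Preliminaries}

\subsection{Notations}

\begin{enumerate}
\item $|X|$ is the Lebesgue measure of $X$, and $X_r$ is its closed $r$-neighbourhood. For an
open set $O$ we put $V_{X,O}(r)=|X_r\cap O|$.

\item The constants in $\ll$, $\asymp$ and $O(\cdot)$ may depend on the sponge. So may the
exponent $\eta>0$, which can change from line to line.

\item Let $A,B$ be non-negative, non-decreasing, right-continuous functions on $[0,\infty)$.
Let $dA$ be the Stieltjes measure of $A$, with mass $A(0)$ at the origin. We put
\[
(A\star B)(r)=(dA\otimes dB)\{x^2+y^2\le r^2\}=\int_{[0,r]}A\big(\sqrt{r^2-y^2}\big)\,dB(y).
\]
In the variable $r^2$ this is convolution of measures, so $\star$ is commutative and
associative. If $A\le A'$ on $[0,r]$, then $A\star B\le A'\star B$ on $[0,r]$. By Pythagoras'
theorem,
\begin{equation}\label{pyth}
V_{X\times Y,\,O\times O'}=V_{X,O}\star V_{Y,O'}.
\end{equation}

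\item For a function $K$ on $\R$ we write $\widehat K(\tau)=\int K(x)e^{-i\tau x}dx$ and
$K^{[\delta]}(x)=\delta^{-1}K(x/\delta)$. We let $\Sz$ be the space of functions $\varphi$ with
$\widehat\varphi\in C_c^\infty(\R\setminus\{0\})$. It is dense in the space of $L^1$ functions
of integral zero, and each of its elements has a primitive in $\Sz$.
\end{enumerate}

\subsection{Preliminaries on sponges}

Consider a finite rooted tree with levels $\A_0=\{\text{root}\},\A_1,\dots,\A_d$, all of whose
leaves lie in $\A_d$. The parent of a vertex $i$ is denoted by $\bar\imath$. To each vertex $i$
other than the root attach a map $\psi_i(x)=c_i+a_ix$ of $[0,1]$ into itself, with $0<a_i<1$.
We assume that:
\begin{enumerate}
\item the intervals $\psi_i((0,1))$ attached to the children of any one vertex are disjoint;
\item $a_i<a_{\bar\imath}$ whenever $i\in\A_k$ and $k\ge2$.
\end{enumerate}
If $i_1,\dots,i_k=i$ is the path leading to $i\in\A_k$, put
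$S_i=\psi_{i_1}\times\dots\times\psi_{i_k}$. Let $F^k\subset[0,1]^k$ be the attractor of
$(S_i)_{i\in\A_k}$. The set $F=F^d$ is a \emph{Gatzouras--Lalley sponge}, or a \emph{carpet} if
$d=2$.

Define exponents $q_1,\dots,q_d$ and weights $p_i$ successively by
\[
p_{\rm root}=1,\qquad p_i=p_{\bar\imath}\,a_i^{q_k}\quad(i\in\A_k),\qquad
\sum_{i\in\A_k}p_i=1 .
\]
Then $0\le q_k\le1$. We have $q_k=0$ if and only if every vertex of $\A_{k-1}$ has a single
child. We have $q_k=1$ if and only if, for every such vertex, the closed intervals of its
children cover $[0,1]$. Put $D=q_1+\dots+q_d$. This is the box dimension of $F$ (\cite{LG},
\cite{Ko}), as Theorem \ref{tube} also shows.

We call the direction $k$ \emph{trivial} if $q_k\in\{0,1\}$. A nontrivial direction is
\emph{lattice} if the numbers $\log a_i$ $(i\in\A_k)$ generate a discrete group $h_k\Z$, with
$h_k>0$. Otherwise it is \emph{non-lattice}.

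For a vertex $i$ that is not a leaf, let $b_i$ be the largest ratio $a_j$ among its children
$j$. For a finite word $u$, the symbols $a_u,b_u,p_u$ denote products over its letters, and
$\psi_u,S_u$ denote compositions. The word $\bar u$ is obtained by replacing each letter by its
parent.

\subsection{Construction of the gap measures}

Fix a direction $k$. Give $\Omega=\A_{k-1}^{\N}$ the Bernoulli measure with weights
$(p_i)_{i\in\A_{k-1}}$, and write $\E$ for expectation. For $k=1$, the space $\Omega$ is a
single point. The \emph{fibre} over $\omega\in\Omega$ is
\[
Y_\omega=\bigcap_{l\ge1}\ \bigcup_{w\in\A_k^l,\ \bar w=\omega_1\dots\omega_l}\psi_w([0,1]).
\]
For $k=1$ it equals $F^1$. For $k\ge2$ we have $F^k=\bigcup_\omega\{x(\omega)\}\times Y_\omega$,
where $x(\omega)\in F^{k-1}$ is the point coded by $\omega$. If $\omega$ and $\omega'$ lie in
the same cylinder $[v]$, then
\begin{equation}\label{haus}
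\text{the Hausdorff distance from $Y_\omega$ to $Y_{\omega'}$ is at most $b_v$.}
\end{equation}

Write $\omega=i\omega'$, and let $j_1,\dots,j_N$ be the children of $i$ from left to right. Put
\[
g_l(\omega)=\min\psi_{j_{l+1}}(Y_{\omega'})-\max\psi_{j_l}(Y_{\omega'})\ \ge 0
\qquad(1\le l<N).
\]
The \emph{gap measure} $\nu_k$ is the finite measure on $(0,1]$ given by
$\nu_k(X)=\E\,\#\{l:g_l(\omega)\in X\}$.

\subsection{The constants of the tube formula}

To each direction we attach a set $\Lambda_k\subset\mathbb C$ and coefficients $\beta_k(z)$,
$z\in\Lambda_k$.
\begin{enumerate}
\item If the direction is lattice, $\Lambda_k=q_k+(2\pi i/h_k)\Z$. Otherwise
$\Lambda_k=\{q_k\}$.
\item If $q_k=0$, then $\beta_k(0)=2$. If $q_k=1$, then $\beta_k(1)=1$. If $0<q_k<1$, then
\[
\beta_k(z)=\frac{2^{1-z}}{\lambda_k\,z(1-z)}\int\ell^z\,d\nu_k(\ell),\qquad
\lambda_k=\sum_{i\in\A_k}p_i\log\frac1{a_i}.
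\]
\end{enumerate}
Thus $\beta_k(z)\ll(1+|z|)^{-2}$. For $\z=(z_1,\dots,z_d)$ in
$\Lambda=\Lambda_1\times\dots\times\Lambda_d$ we put
\[
c(\z)=\frac{\prod_{k=1}^d\beta_k(z_k)\,\Gamma\big(\frac{3-z_k}2\big)}
{\Gamma\big(1+\frac{d-z_1-\dots-z_d}2\big)}.
\]

\subsection{Three results used in the proofs}

\noindent{\bf Renewal theorem} (\cite{Fe}, Chapter XI). {\it Let $U$ be the renewal measure of
a non-lattice probability measure on $(0,\infty)$ with finite mean $\lambda$. If $f$ is
continuous and $f(t)\ll e^{-c|t|}$ for some $c>0$, then
$(U*f)(t)\to\lambda^{-1}\int_\R f$ as $t\to+\infty$.}

\medskip
\noindent{\bf Wiener's lemma} (\cite{Ka}, Chapter VIII). {\it Let $Q\subset\R$ be compact, and
let $A(Q)$ be the Banach algebra of restrictions to $Q$ of Fourier transforms of $L^1$
functions, with the quotient norm. An element of $A(Q)$ without zeros is invertible.}

\medskip
\noindent{\bf Hochman's theorem} (\cite{Ho}, Theorem 1.1, for affine maps). {\it Let $\mu$ be a
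probability measure on $[0,1]$ which is invariant and ergodic under $x\mapsto nx\bmod1$, with
$0<\dim\mu<1$. If an invertible affine map sends $\mu$ to a measure that is not singular with
respect to $\mu$, then its slope is $\pm n^t$ with $t\in\Q$.}

\medskip
The last result is needed only for Theorem \ref{boundary}.

\section{Statements of Main Results}

\subsection{Thin and integral directions: definition and examples}

\begin{definition}
The direction $k$ is \emph{thin} if $\sum_{i\in\A_{k-1}}b_i<1$. It is \emph{integral} if there
is an integer $n\ge2$ such that $\psi_j(x)=(e_j+x)/n$, with $e_j\in\Z$, for all $j\in\A_k$.
\end{definition}

\noindent{\bf Examples.}
\begin{enumerate}
\item The direction $1$ is always thin. So is the direction $2$, because
$\sum_{i\in\A_1}b_i<\sum_{i\in\A_1}a_i\le1$.
\item A \emph{Bedford--McMullen sponge} is given by integers $2\le n_1<\dots<n_d$ and a
nonempty set of digits in $\prod_k\{0,\dots,n_k-1\}$. Here $\A_k$ is the projection of the
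digit set to the first $k$ coordinates, and the direction $k$ is integral with base $n_k$. If
$N_k=\#\A_k$, then $q_k=\log(N_k/N_{k-1})/\log n_k$.
\end{enumerate}

\subsection{Results on the volume and the zeta function}

\begin{theorem}\label{tube}
Let $F\subset\R^d$ be a Gatzouras--Lalley sponge. The series
\[
W(r)=\sum_{\z\in\Lambda}c(\z)\,r^{d-z_1-\dots-z_d}
\]
converges absolutely, $W(r)\asymp r^{d-D}$, and $V_F(r)=(1+o(1))\,W(r)$ as $r\to0$. If every
direction is trivial or lattice, then $o(1)$ can be replaced by $O(r^\eta)$.
\end{theorem}

\begin{theorem}\label{dichotomy}
Let $F\subset\R^d$ be a Gatzouras--Lalley sponge.
\begin{enumerate}
\item If $F$ has no lattice direction, then it is Minkowski measurable, with content
$c(q_1,\dots,q_d)$.
\item If $F$ has a lattice direction, and each of its lattice directions is thin or integral,
then it is not Minkowski measurable.
\end{enumerate}
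\end{theorem}

\begin{theorem}\label{boundary}
Let $F$ be a Bedford--McMullen carpet with bases $m<n$. If both directions are nontrivial and
$\log m/\log n\notin\Q$, then $\zeta_F$ has no meromorphic continuation to a neighbourhood of
any point of the line $\Re s=D$. In all other cases $\zeta_F$ continues meromorphically to a
half-plane $\Re s>D-\eta$, where its poles are simple and lie on the line $\Re s=D$.
\end{theorem}

\noindent{\bf Remark 1.} The extra hypothesis in Theorem \ref{dichotomy}(2) holds automatically
for $d=2$, and for Bedford--McMullen sponges. I do not know whether it can be dropped for
general sponges with $d\ge3$. The strict inequalities $a_i<a_{\bar\imath}$ are also used, so
nothing is claimed here about Lapidus's conjecture for self-similar sets in $\R^d$.

\medskip
\noindent{\bf Remark 2.} Sets whose zeta function is singular at every point of the critical
line are called maximal hyperfractals. The examples in \cite{LRZ1}, \cite{LRZ2} are assembled
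from infinitely many Cantor sets. Theorem \ref{boundary} gives one that is the attractor of
three affine maps: take $m=3$, $n=4$ and any three cells occupying exactly two columns.

\subsection{Carpets and Bedford--McMullen sponges}

\begin{corollary}\label{carpets}
A Gatzouras--Lalley carpet is Minkowski measurable if and only if each of its two directions is
trivial or non-lattice.
\end{corollary}

For instance, take two columns of width $1/2$. In the first, put two rectangles of height
$1/3$, one at the bottom and one at the top. Do the same in the second with height $1/4$. Then
$D=1+q$, where $3^{-q}+4^{-q}=1$, and the Minkowski content is
\[
\frac{2^{-q}\,(3^{-q}+2^{-q})}{q(1-q)\,(3^{-q}\log3+4^{-q}\log4)}.
\]

\begin{corollary}\label{BM}
A Bedford--McMullen sponge in $\R^d$ is Minkowski measurable if and only if
$N_k/N_{k-1}\in\{1,n_k\}$ for $k=1,\dots,d$. In particular, it is never Minkowski measurable
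when its box dimension is not an integer.
\end{corollary}

\section{Proofs of Theorems 1, 2 and 3 and the corollaries}

\subsection{Main lemmas and their proofs}

Lemmas \ref{oned}, \ref{product} and \ref{decouple} give the tube formula. Lemmas \ref{gaps}
and \ref{cancel} show that its main term oscillates. Put
\[
B_k(r)=\sum_{z\in\Lambda_k}\beta_k(z)\,r^{1-z},\qquad
O_k=\begin{cases}(0,1)&\text{if }q_k>0,\\ \R&\text{if }q_k=0,\end{cases}
\]
and, for the fibres in the direction $k$,
\[
T_k^+(r)=\E\,V_{Y_\omega}(r),\qquad T_k^-(r)=\E\,V_{Y_\omega,O_k}(r).
\]
The first lemma is the standard renewal argument of \cite{Fa} and \cite{Ga}. Z\"ahle \cite{Za}
used it for the mean volumes of homogeneous random self-similar sets, of which the fibres
$Y_\omega$ are examples. We give the proof because we need the explicit formula \eqref{Bgap}.

\begin{lemma}\label{oned}
The function $B_k$ is continuous, non-decreasing and concave. It satisfies
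$B_k(r)\asymp r^{1-q_k}$, and $B_k(a_ir)=a_i^{1-q_k}B_k(r)$ for $i\in\A_k$. As $r\to0$,
\[
T_k^\pm(r)=(1+o(1))\,B_k(r),
\]
with relative error $O(r^\eta)$ if the direction is trivial or lattice. In a nontrivial
direction $\nu_k\ne0$. In a lattice direction,
\begin{equation}\label{Bgap}
B_k(r)=\int\min(\ell,2r)\,d\tilde\nu_k(\ell),\qquad
\tilde\nu_k(X)=\frac{h_k}{\lambda_k}\sum_{l\in\Z}e^{lh_kq_k}\,\nu_k(e^{lh_k}X).
\end{equation}
\end{lemma}

\begin{proof}
We drop the index $k$. If $q=0$, every fibre is a point. If $q=1$, every fibre is $[0,1]$. The
lemma is clear in both cases, so let $0<q<1$.

Since $\sum_ip_{\bar\imath}a_i<1$, we have $|Y_\omega|=0$ almost surely. Hence
$V_{Y_\omega}(r)=2r+\sum\min(\ell,2r)$, where $\ell$ runs over the lengths of the bounded
components of $\R\setminus Y_\omega$. These lengths are the nonzero numbers $a_wg_l(\omega')$,
where $w$ runs over the finite words in $\A_k$ with $\omega=\bar w\omega'$. Taking expectations,
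\[
T^+(r)=2r+\sum_wp_{\bar w}\,a_w\,H(r/a_w),\qquad H(r)=\int\min(\ell,2r)\,d\nu(\ell).
\]
Also $T^+(r)-2r\le T^-(r)\le T^+(r)$.

Since $q>0$, some vertex has two children $j,j'$, and $\psi_j(y)\ne\psi_{j'}(y)$ for all
$y\in[0,1]$. So with positive probability $Y_\omega$ is a null set with at least two points.
Such a set has a gap, and therefore $\nu\neq0$.

Put $r=e^{-t}$ and $f(t)=e^{(1-q)t}H(e^{-t})$. Then $0<f(t)\ll\min(e^{(1-q)t},e^{-qt})$, and
\[
r^{q-1}\big(T^+(r)-2r\big)=\sum_wp_w\,f(t+\log a_w)=(U*f)(t).
\]
Here $U$ is the renewal measure of the law giving mass $p_i$ to $\log(1/a_i)$, whose mean is
$\lambda$. For $z=q+i\tau$, direct integration gives
\begin{equation}\label{mellinH}
\widehat f(\tau)=\int_0^\infty H(r)\,r^{z-2}\,dr
=\frac{2^{1-z}}{z(1-z)}\int\ell^z\,d\nu(\ell)=\lambda\,\beta(z).
\end{equation}
In the non-lattice case the renewal theorem now finishes the proof.

In the lattice case, $\sum_lU(\{lh\})x^l$ is a rational function whose only pole in $|x|\le1$
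is a simple pole at $1$. Thus $U(\{lh\})=h/\lambda+O(e^{-cl})$ for $l\ge0$, with $c>0$. It
follows that
\[
(U*f)(t)=\frac h\lambda\sum_{l\in\Z}f(t-lh)+O(e^{-\eta t}).
\]
The main term is positive, continuous and $h$-periodic. By \eqref{mellinH} its Fourier series
is $r^{q-1}B(r)$, which converges absolutely. Multiplying the main term by $r^{1-q}$ gives
\eqref{Bgap}, and the remaining properties of $B$ follow.
\end{proof}

\begin{lemma}\label{product}
Let $W_k=B_1\star\dots\star B_k$. Then $W_k(r)\asymp r^{k-q_1-\dots-q_k}$, and
$W_k(tr)\le t^kW_k(r)$ for $t\ge1$. The series $W$ converges absolutely and equals $W_d$.
\end{lemma}

\begin{proof}
Comparing a ball with two cubes gives
$\prod_{l\le k}B_l(r/\sqrt k)\le W_k(r)\le\prod_{l\le k}B_l(r)$. Concavity gives
$B_l(tr)\le tB_l(r)$ for $t\ge1$. These two facts prove the first two assertions.

The operation $\star$ extends bilinearly to complex functions of locally bounded variation. By
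\eqref{beta},
\[
r^{1-z_1}\star\dots\star r^{1-z_d}=J(\z)\,r^{d-\sum z_k},\qquad
J(\z)=\frac{\prod_k\Gamma\big(\frac{3-z_k}2\big)}{\Gamma\big(1+\frac{d-\sum z_k}2\big)}.
\]
Fix $j$. Then $J(\z)$ is the integral over the unit ball of
$(1-\sum_{k\ne j}x_k^2)^{(1-z_j)/2}$ against the measures $d(x_k^{1-z_k})$, $k\ne j$. The
integrand has modulus at most $1$, and the $k$-th measure has variation $\ll1+|z_k|$ on
$[0,1]$. Taking the geometric mean over $j$, we get $J(\z)\ll\prod_k(1+|z_k|)^{1-1/d}$. Hence
$c(\z)\ll\prod_k(1+|z_k|)^{-1-1/d}$, which is summable.

Finally, a $\star$-product is continuous in any one factor for uniform convergence on $[0,r]$.
So we may insert the series for $B_1,\dots,B_d$ one at a time.
\end{proof}

Put $O^k=O_1\times\dots\times O_k$. The sets $S_iO^k$ $(i\in\A_k)$ lie in $O^k$. They are
disjoint, because two paths in the tree can separate only at a level $l$ with $q_l>0$. For a
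word $u$ in $\A_k$, possibly empty, put
\[
V_u^+=V_{S_uF^k},\qquad V_u^-=V_{S_uF^k,\,S_uO^k}.
\]

\begin{lemma}\label{decouple}
As $\rho=r/a_u\to0$, we have $V_u^\pm(r)=(1+o(1))\,p_uW_k(r)$, uniformly in $u$. The relative
error is $O(\rho^\eta)$ if each of the directions $1,\dots,k$ is trivial or lattice.
\end{lemma}

\begin{proof}
By Lemma \ref{oned}, uniformly for $0\le y\le2r$,
\begin{equation}\label{scaled}
a_uT_k^\pm(y/a_u)=(1+o(1))\,a_u^{q_k}B_k(y).
\end{equation}
For $k=1$ this is the assertion. Let $k\ge2$ and argue by induction.

Choose $\kappa>0$ with $b_i\le a_i^{1+\kappa}$ for all $i\in\A_{k-1}$. Put
$\theta=(1+\kappa/2)/(1+\kappa)<1$ and $\varepsilon=\rho^{\kappa/2}$. Let $\mathcal U$ be the
set of words $v$ in $\A_{k-1}$ that satisfy $a_v\le\rho^\theta$ and have no proper prefix with
this property. The cylinders $[v]$, $v\in\mathcal U$, partition $\Omega$, and
$a_v\gg\rho^\theta$.

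Choose any $\omega_v\in[v]$, and put $Z_v=\psi_u(Y_{\omega_v})$. By \eqref{haus}, the Hausdorff
distance from $S_uF^k$ to
\[
\bigcup_{v\in\mathcal U}(S_{\bar uv}F^{k-1})\times Z_v
\]
is at most $a_u\rho^{\theta(1+\kappa)}=\varepsilon r$. The sets
$(S_{\bar uv}O^{k-1})\times\psi_uO_k$ are disjoint and lie in $S_uO^k$. So \eqref{pyth} gives
\begin{equation}\label{sandwich}
\sum_v\big(V^-_{\bar uv}\star V_{Z_v,\psi_uO_k}\big)(r-\varepsilon r)\le V_u^-(r)\le V_u^+(r)
\le\sum_v\big(V^+_{\bar uv}\star V_{Z_v}\big)(r+\varepsilon r).
\end{equation}

Since $a_{\bar u}\ge a_u$, we have $2r/a_{\bar uv}\ll\rho^{1-\theta}$. By induction we may
therefore replace $V^\pm_{\bar uv}$ on $[0,2r]$ by $p_{\bar u}p_vW_{k-1}$. This costs a factor
$1+o(1)$ that does not depend on $v$ or $\omega_v$.

Now average each $\omega_v$ over $[v]$ with respect to the conditional measure. The measure of
$[v]$ is $p_v$, so the average of $\sum_vp_vV_{Z_v}(y)$ is $a_uT_k^+(y/a_u)$. In the same way
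the lower bound produces $a_uT_k^-(y/a_u)$. By \eqref{scaled}, and since
$p_{\bar u}a_u^{q_k}=p_u$, the outer terms of \eqref{sandwich} become
$(1+o(1))\,p_uW_k(r\pm\varepsilon r)$. By Lemma \ref{product},
$W_k(r\pm\varepsilon r)=(1+O(\varepsilon))W_k(r)$.

If every direction up to $k$ is trivial or lattice, each error above is $O(\rho^\eta)$.
\end{proof}

\begin{lemma}\label{gaps}
If a lattice direction $k$ is thin or integral, then one of the following holds.
\begin{itemize}
\item[\rm(A)] For some $\alpha<1$, the measure $\tilde\nu_k$ is carried by countably many
bounded sets of upper box dimension at most $\alpha$.
\item[\rm(B)] The measure $\tilde\nu_k$ has a density which is a step function on every compact
subinterval of $(0,\infty)$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose the direction is thin. Choose $\alpha\in(0,1)$ with
$\sum_{i\in\A_{k-1}}b_i^\alpha\le1$. For small $\delta$, consider the words $v$ that satisfy
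$b_v\le\delta$ and have no proper prefix with this property. They satisfy
$\sum_vb_v^\alpha\le1$ and $b_v\gg\delta$, so there are $O(\delta^{-\alpha})$ of them. By
\eqref{haus}, each $g_l$ varies by at most $2\delta$ on $[v]$. Thus the support of $\nu_k$ has
upper box dimension at most $\alpha$, and (A) holds.

Suppose the direction is integral, with base $n$. For $i\in\A_{k-1}$, let
$s_i\in\{0,\dots,n-1\}$ be the difference between the largest and the smallest digit $e_j$
among its children. Then
\begin{equation}\label{digits}
\operatorname{diam}Y_\omega=\sum_{l\ge1}s_{\omega_l}n^{-l},\qquad
g_l(i\omega')=\frac{e_{j_{l+1}}-e_{j_l}-\operatorname{diam}Y_{\omega'}}n .
\end{equation}
Let $\mu$ be the law of $\operatorname{diam}Y_\omega$. On $(0,1]$, the measure $\nu_k$ is a
finite positive combination of images of $\mu$ under maps $y\mapsto(e-y)/n$ with $e\in\Z$.

If the independent digits $s_{\omega_l}$ are uniform on $\{0,\dots,n-1\}$, then $\mu$ is
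Lebesgue measure. So $\nu_k$ has a step function as its density. On a compact subinterval of
$(0,\infty)$, all but finitely many terms in the series for $\tilde\nu_k$ then have constant
density, and (B) holds.

Otherwise the entropy of one digit is less than $\alpha\log n$ for some $\alpha<1$. By the law
of large numbers, almost surely there is an $l_0$ such that the string of the first $l$ digits
has probability at least $n^{-\alpha l}$ for all $l\ge l_0$. There are at most $n^{\alpha l}$
such strings of length $l$. So the points corresponding to a given $l_0$ form a set of upper
box dimension at most $\alpha$, and (A) holds.
\end{proof}

\begin{lemma}\label{cancel}
Suppose that the set $L$ of lattice directions is nonempty, and that each $k\in L$ satisfies
{\rm(A)} or {\rm(B)}. Then $r^{D-d}W(r)$ is not constant.
\end{lemma}

\begin{proof}
Suppose that it is constant.

\medskip
\noindent{\bf Step 1: a convolution identity.}
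For $k\in L$ put $\gamma_k=(1-q_k)/2\in(0,\frac12)$, and let $\gamma=\sum_{k\in L}\gamma_k$. By
\eqref{Bgap}, the derivative of $B_k(\sqrt x)$ is almost everywhere
\begin{equation}\label{fk}
f_k(x)=x^{-1/2}\,\tilde\nu_k\big((2\sqrt x,\infty)\big)\qquad(x>0).
\end{equation}
Put $f_k=0$ on $(-\infty,0]$. On $(0,\infty)$ the function $f_k$ is non-increasing, and
$f_k(x)\asymp x^{\gamma_k-1}$.

The Laplace transform of $dW(\sqrt x)$ is the product of those of the measures
$dB_k(\sqrt x)$. The factors with $k\notin L$ are nonzero multiples of powers. Cancelling them,
we obtain a constant $C_0$ such that
\begin{equation}\label{conv}
\mathop{\ast}_{k\in L}f_k=C_0\,x^{\gamma-1}\quad\text{almost everywhere on }(0,\infty).
\end{equation}

\noindent{\bf Step 2: rescaled kernels.}
Put $f_{k,\delta}(x)=\delta^{1-\gamma_k}f_k(\delta x)$, so that
$f_k=\delta^{\gamma_k}f_{k,\delta}^{[\delta]}$. The function $f_{k,\delta}$ depends only on
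$\log\delta$ modulo $2h_k$. Let $P=\prod_{k\in L}\R/2h_k\Z$, and let $p(\delta)\in P$ be the
diagonal image of $\log\delta$. For $p\in P$, let $f_{k,p}$ be the rescaled function determined
by the $k$-th coordinate of $p$.

Let $\varphi\in\Sz$, with primitive $\Phi\in\Sz$. The function $f_k$ is the sum of an
integrable function and a function of bounded variation. Hence
$\|\varphi*f_k\|_1\ll\|\varphi\|_1+\|\Phi\|_1$. Since dilation is continuous in $L^1$, the map
$p\mapsto\varphi*f_{k,p}$ is continuous from $P$ to $L^1$. The Fourier transform of
$\varphi*f_{k,p}$ is $\widehat\varphi\,A_{k,p}$, where
\[
A_{k,p}(\tau)=\lim_{X\to\infty}\int_0^Xf_{k,p}(x)e^{-i\tau x}\,dx\qquad(\tau\ne0).
\]
The function $f_{k,p}$ is non-increasing and unbounded near $0$. Pairing consecutive
half-periods of the sine shows that $\int_0^\infty f_{k,p}(x)\sin(\tau x)\,dx>0$ for $\tau>0$.
Therefore $A_{k,p}(\tau)\neq0$, and
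\begin{equation}\label{sign}
\tau\,\Im\frac1{A_{k,p}(\tau)}>0\qquad(\tau\ne0).
\end{equation}
This common sign is what prevents cancellation between directions.

Choose $\varphi_1\in\Sz$ with $\widehat\varphi_1=1$ on the support of $\widehat\varphi$. Define
\[
K_{k,p}=\varphi*\mathop{\ast}_{j\in L\setminus\{k\}}(\varphi_1*f_{j,p}),
\qquad\text{so that}\qquad
\widehat K_{k,p}=\frac{\widehat\varphi}{A_{k,p}}\prod_{j\in L}A_{j,p}.
\]
These kernels have integral zero. They depend continuously on $p$, so they form a compact
subset of $L^1$.

\medskip
\noindent{\bf Step 3: linearization of \eqref{conv}.}
If some direction satisfies (A), let $e=1$ and let $L'$ be the set of all such directions.
Otherwise let $e=2$ and $L'=L$. Put
\[
\gamma^*=\max_{k\in L'}\gamma_k,\qquad L_0=\{k\in L':\gamma_k=\gamma^*\}.
\]
By \eqref{fk}, the distribution $f_k'$ is a measure on $(0,\infty)$, and under (B) so is
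$f_k''$. For $k\in L_0$, let $\sigma_k$ be the singular part of $-f_k^{(e)}$ on $(0,\infty)$.

Let $I\subset(0,\infty)$ be a compact interval whose endpoints are not atoms of any $\sigma_k$.
We claim that, for every $\varphi\in\Sz$,
\begin{equation}\label{linear}
\lim_{\delta\to0}\Big\|\sum_{k\in L_0}K_{k,p(\delta)}^{[\delta]}*(\sigma_k|_I)\Big\|_1=0 .
\end{equation}

Choose smooth, compactly supported cutoffs $\chi_0,\chi_1$ on $[0,\infty)$ as follows. The
function $\chi_0$ equals $1$ near $0$ and is supported in $[0,\min I/(2d)]$. The sum
$\chi_0+\chi_1$ equals $1$ on $[0,1+\max I]$. Put $f_k^0=\chi_0f_k$ and $f_k^1=\chi_1f_k$. By
\eqref{conv}, the integrable function
\[
u=\mathop{\ast}_{k\in L}(f_k^0+f_k^1)-\mathop{\ast}_{k\in L}f_k^0
\]
equals $C_0x^{\gamma-1}$ near $I$. All moments of $\varphi^{(e)}$ vanish, so
\begin{equation}\label{smooth}
\big\|(\varphi^{(e)})^{[\delta]}*u\big\|_{L^1(I)}=O(\delta^N)\quad\text{for every }N.
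\end{equation}

The function $x\mapsto(1-\chi_0(\delta x))f_{k,\delta}(x)$ has variation
$O(\delta^{1-\gamma_k})$. Hence, with $o(1)$ taken in $L^1$,
\[
\varphi_1^{[\delta]}*f_k^0=\delta^{\gamma_k}\big(\varphi_1*f_{k,\delta}+o(1)\big)^{[\delta]}.
\]
Integration by parts gives $\|\varphi_1^{[\delta]}*f_k^1\|_1\ll\delta^e$ for all $k\in L$.
Under (B) it gives the bound $O(\delta^2)$.

Expand $u$ as a sum over nonempty sets $J\subset L$, where $J$ records the factors $f_k^1$.
Convolve each term with $(\varphi^{(e)})^{[\delta]}$. We may attach a copy of
$\varphi_1^{[\delta]}$ to every factor without changing the result. So the term $J$ has $L^1$
norm
\[
\ll\delta^{\gamma+\sum_{k\in J}(e-\gamma_k)} .
\]
We compare this with $\delta^{\gamma+e-\gamma^*}$.
\begin{itemize}
\item If $\#J\ge2$, the exponent exceeds $\gamma+2e-1\ge\gamma+e$, so the term is negligible.
\item If $J=\{k\}$ with $k\in L'\setminus L_0$, the term is negligible because
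$\gamma_k<\gamma^*$.
\item If $J=\{k\}$ with $k\notin L'$, then $e=1$ and (B) holds. The term is
$O(\delta^{\gamma+2-\gamma_k})$, which is again negligible.
\item If $J=\{k\}$ with $k\in L_0$, the term equals
$\delta^{\gamma+e-\gamma^*}\big(K_{k,p(\delta)}+o(1)\big)^{[\delta]}*(f_k^1)^{(e)}$.
\end{itemize}
With \eqref{smooth}, this shows that
$\sum_{k\in L_0}K^{[\delta]}_{k,p(\delta)}*(f_k^1)^{(e)}\to0$ in $L^1(I)$.

Each $(f_k^1)^{(e)}$ is a finite measure which agrees with $f_k^{(e)}$ near $I$. The kernels
form a compact subset of $L^1$ and have integral zero, so the absolutely continuous parts
contribute $o(1)$. By compactness again, the rescaled kernels concentrate uniformly at the
origin. Since there is no atom on $\partial I$, restricting to $I$ before or after convolving
makes a difference $o(1)$ in $L^1$. This proves \eqref{linear}.

\medskip
\noindent{\bf Step 4: the case $e=1$.}
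By \eqref{fk} and (A), $\sigma_k$ is the image of $(2/\ell)\,d\tilde\nu_k(\ell)$ under
$\ell\mapsto\ell^2/4$. So each $\sigma_k$ is positive and nonzero. The sum
$\sigma=\sum_{k\in L_0}\sigma_k$ is carried by countably many sets of upper box dimension at
most some $\alpha<1$. Fix $\varepsilon>0$ with $2\varepsilon<1-\alpha$.

Let $\xi=\mathbf 1_{[0,1/2)}-\mathbf 1_{[1/2,1)}$. Choose $\xi_0\in\Sz$ with
$\|\xi-\xi_0\|_1\le\varepsilon$. Then choose $\varphi\in\Sz$ with $\widehat\varphi=1$ on the
support $Q$ of $\widehat\xi_0$.

For a probability vector $w=(w_k)_{k\in L_0}$ put $K_{w,p}=\sum w_kK_{k,p}$. By \eqref{sign},
$\widehat K_{w,p}$ has no zero on $Q$. By Wiener's lemma it is invertible in $A(Q)$. Inversion
is continuous and the pairs $(w,p)$ form a compact set, so the inverses are bounded. Hence
\begin{equation}\label{wiener}
\xi_0=K_{w,p}*R_{w,p}\quad\text{with}\quad\sup_{w,p}\|R_{w,p}\|_1<\infty .
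\end{equation}

Let $\varepsilon'>0$. Apply the Lebesgue differentiation theorem to the densities
$d\sigma_k/d\sigma$. It gives an interval $I$ as in Step 3, with $\sigma(I)>0$, and a
probability vector $w$ such that
\[
\sum_{k\in L_0}\big\|\sigma_k|_I-w_k\,\sigma|_I\big\|\le\varepsilon'\sigma(I)
\]
in total variation. Let $\varsigma=\sigma|_I/\sigma(I)$. By \eqref{linear} and \eqref{wiener},
$\limsup_{\delta\to0}\|\xi_0^{[\delta]}*\varsigma\|_1\le C\varepsilon'$, where $C$ does not
depend on $\varepsilon'$, $I$ or $w$. Taking $\varepsilon'$ small enough, we get
\begin{equation}\label{haar}
\|\xi^{[\delta]}*\varsigma\|_1\le2\varepsilon\quad\text{for all small }\delta .
\end{equation}

For $t\in[0,1)$, let $\mathcal D_j^t$ be the partition of $\R$ into the intervals
$t+2^{-j}(l,l+1]$, $l\in\Z$. Let $H_j^t$ be the entropy, to base $2$, of $\varsigma$ with
respect to $\mathcal D_j^t$. Write $X^-,X^+$ for the two halves of an interval $X$. The entropy
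of the vector $(y,1-y)$ is at least $1-|2y-1|$. Therefore
\[
\int_0^1(H_{j+1}^t-H_j^t)\,dt\ \ge\
1-\int_0^1\sum_{X\in\mathcal D_j^t}|\varsigma(X^+)-\varsigma(X^-)|\,dt
\ =\ 1-\|\xi^{[2^{-j}]}*\varsigma\|_1 .
\]
By \eqref{haar}, $\int_0^1H_j^t\,dt\ge(1-2\varepsilon)j-O(1)$.

On the other hand, $\varsigma$ has compact support, and all but an arbitrarily small part of
its mass lies on one set of upper box dimension at most $\alpha$. So $H_j^t\le(\alpha+o(1))j$,
uniformly in $t$. This contradicts $2\varepsilon<1-\alpha$.

\medskip
\noindent{\bf Step 5: the case $e=2$.}
Let $\varrho_k$ be the density of $\tilde\nu_k$. Let $w_k(x_0)$ be the jump of
$x\mapsto\varrho_k(2\sqrt x)$ at $x_0$. By \eqref{fk}, $\sigma_k$ consists of isolated atoms,
with masses $w_k(x_0)/x_0$.

Fix $\varphi\in\Sz$ with $\widehat\varphi(1)\ne0$, and a sequence $\delta\to0$ along which
$p(\delta)$ converges to some $p\in P$. Apply \eqref{linear} to a small interval around $x_0$.
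This gives $\sum_{k\in L_0}w_k(x_0)K_{k,p}=0$. Taking Fourier transforms at $\tau=1$, we get
$\sum_{k\in L_0}w_k(x_0)/A_{k,p}(1)=0$.

The numbers $y_k=\Im(1/A_{k,p}(1))$ are positive by \eqref{sign}, and do not depend on $x_0$.
We have shown that $\sum_{k\in L_0}y_k\varrho_k$ has no jumps. By (B) it is constant on
$(0,\infty)$. But it is nonzero, and it is integrable on $(1,\infty)$ by \eqref{Bgap}. This
contradiction completes the proof.
\end{proof}

\subsection{Proofs of Theorems \ref{tube} and \ref{dichotomy}}

Theorem \ref{tube} follows from Lemma \ref{product} and from Lemma \ref{decouple}, applied with
$k=d$ and the empty word.

If there is no lattice direction, then $\Lambda$ consists of the single point
$(q_1,\dots,q_d)$. This gives Theorem \ref{dichotomy}(1).

In general, $r^{D-d}W(r)$ is an absolutely convergent trigonometric series in $\log r$, so it
is almost periodic. If $F$ is Minkowski measurable, this function has a limit as $r\to0$, and
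is therefore constant. Under the hypotheses of Theorem \ref{dichotomy}(2), Lemmas \ref{gaps}
and \ref{cancel} exclude this. \qed

\subsection{Proof of Theorem \ref{boundary}}

Both directions are trivial or lattice. By Theorem \ref{tube},
\begin{equation}\label{partial}
\zeta_F(s)=\sum_{\z\in\Lambda}\frac{c(\z)}{s-z_1-z_2}
+\big(\text{a function holomorphic in }\Re s>D-\eta\big),
\end{equation}
and $\sum|c(\z)|<\infty$. If a direction is trivial, or if $\log m/\log n\in\Q$, the points
$z_1+z_2$ lie in a single arithmetic progression on the line $\Re s=D$. This proves the second
assertion.

Assume now that both directions are nontrivial and that $\log m/\log n\notin\Q$. Put
\[
\theta_1=\frac{2\pi}{\log m},\qquad\theta_2=\frac{2\pi}{\log n},\qquad
G_k(\tau)=\int\ell^{q_k+i\tau}\,d\nu_k(\ell).
\]
The points $z_1+z_2$ are now distinct. By \eqref{partial} and dominated convergence,
$\varepsilon\,\zeta_F(z_1+z_2+\varepsilon)\to c(\z)$ as $\varepsilon\downarrow0$. So a
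meromorphic continuation must have a pole at every such point of its domain for which
$c(\z)\ne0$. Since poles are isolated, it is enough to prove that
\[
\Sigma=\{\tau_1+\tau_2:\ \tau_k\in\theta_k\Z,\ G_1(\tau_1)G_2(\tau_2)\ne0\}
\]
is dense in $\R$.

By \eqref{digits}, $\nu_1$ consists of finitely many atoms at rational points. Let $\mu$ be the
law of $\operatorname{diam}Y_\omega$ in the direction $2$. Its digits take at most $m<n$
values. So one of two cases occurs:
\begin{itemize}
\item[(i)] $\mu$ is a point mass, and $\nu_2$ consists of finitely many atoms at rational
points;
\item[(ii)] $\mu$ is a Bernoulli measure in base $n$ with $0<\dim\mu<1$.
\end{itemize}

Let $\Delta$ be the multiplicative group generated by $m$, $n$ and the atoms of $\nu_1$ and
$\nu_2$. It is free abelian of finite rank, so its dual $\widehat\Delta$ is a torus. Define
$\chi_\tau\in\widehat\Delta$ by $\chi_\tau(x)=x^{i\tau}$. Then $G_1(\tau)=P_1(\chi_\tau)$,
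where $P_1$ is a trigonometric polynomial on $\widehat\Delta$ which is positive at the
identity.

Let $\mathcal H=\{\chi\in\widehat\Delta:\chi(n)=1\}$. Its identity component $\mathcal H^0$ is
open in $\mathcal H$. The subgroup $\{\chi_\tau:\tau\in\theta_2\Z\}$ has annihilator $n^\Z$, so
it is dense in $\mathcal H$. The dual of $\mathcal H$ is $\Delta/n^\Z$, and an element of this
group is trivial on $\mathcal H^0$ exactly when it has finite order.

\medskip
\noindent{\bf Claim.} {\it Every nonempty open set $U\subset\mathcal H^0$ contains some
$\chi_\tau$ with $\tau\in\theta_2\Z$ and $G_2(\tau)\ne0$.}

\medskip
In case (i), $G_2(\tau)=P_2(\chi_\tau)$ for a trigonometric polynomial $P_2$ which is positive
at the identity. It is nonzero on a dense open subset of the torus $\mathcal H^0$, and the
claim follows.

In case (ii), suppose that the claim fails for $U$. Take a smooth function $\phi\ge0$ on
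$\mathcal H$, not identically zero, and supported in $U$. Write
$\phi(\chi)=\sum_{x\in\Delta/n^\Z}\phi_x\,\chi(x)$, where $\sum|\phi_x|<\infty$. Let $\pi$ be
the image of $\ell^{q_2}d\nu_2(\ell)$ on the circle $\R_{>0}/n^\Z$, and let $\pi_x$ be its
translate by $x$. The Fourier coefficients of $\sum_x\phi_x\pi_x$ are the numbers
$\phi(\chi_\tau)G_2(\tau)$, $\tau\in\theta_2\Z$. They all vanish, so
\begin{equation}\label{relation}
\sum_{x\in\Delta/n^\Z}\phi_x\,\pi_x=0 .
\end{equation}

By \eqref{digits}, the lift of $\pi_x$ to $\R_{>0}$ is absolutely continuous with respect to a
countable sum of affine images of $\mu$, with slopes in $-xn^\Z$. By Hochman's theorem, $\pi_x$
and $\pi_y$ are therefore mutually singular unless $x/y$ has finite order in $\Delta/n^\Z$. It
follows that the terms of \eqref{relation} with $x$ of finite order sum to zero by themselves.
But such an $x$ is trivial on the support of $\phi$, so $\phi_x=\int\phi>0$. Since the $\pi_x$
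are nonzero positive measures, this is impossible. The claim is proved.

\medskip
The element $m$ has infinite order in $\Delta/n^\Z$, so it is a nontrivial character of
$\mathcal H^0$. Hence there is a one-parameter subgroup $(\chi'_t)$ of $\mathcal H^0$ with
$\chi'_t(m)=m^{it}$. The function $t\mapsto P_1(\chi_t/\chi'_t)$ is real analytic and positive
at $0$. So it is nonzero outside a discrete set.

Fix a point $t$ where it is nonzero. By the claim there is a sequence of numbers
$\tau_2\in\theta_2\Z$ with $G_2(\tau_2)\ne0$ and $\chi_{\tau_2}\to\chi'_t$. In particular
$m^{i\tau_2}\to m^{it}$, so we can choose $\tau_1\in\theta_1\Z$ with $\tau_1+\tau_2\to t$. Then
\[
G_1(\tau_1)=P_1(\chi_{\tau_1+\tau_2}/\chi_{\tau_2})\longrightarrow P_1(\chi_t/\chi'_t)\ne0 .
\]
Thus $t$ lies in the closure of $\Sigma$, and $\Sigma$ is dense. \qed

\subsection{Proofs of Corollaries \ref{carpets} and \ref{BM}}

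Both directions of a carpet are thin (\S3.1). So Corollary \ref{carpets} follows from Theorem
\ref{dichotomy}.

In a Bedford--McMullen sponge every direction is integral, and every nontrivial direction is
lattice. By Theorem \ref{dichotomy}, the sponge is Minkowski measurable if and only if all
$q_k$ lie in $\{0,1\}$. This is the condition $N_k/N_{k-1}\in\{1,n_k\}$, and it forces $D$ to
be an integer. \qed

\end{document}
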